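# Nearly holomorphic sections on compact Hermitian symmetric spaces: a correction and a short proof of the $L^2$ extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Schwarz's paper arXiv:1303.2680 says that a polynomial in $z$ and the first holomorphic derivatives of the Kähler potential defines a global nearly holomorphic section exactly when it is square integrable. This is false as stated, for every space and bundle to which it applies. It becomes true if the derivatives of the polynomial in its first variable are also required to be square integrable. We prove this in about a page, using the Iwasawa decomposition and the removability of $L^2$ singularities. The other assertions of the theorem, and its application to harmonic analysis, follow unchanged.

## 1. Introduction

### Setting

We use the setting of [S2]. Let $G$ be a simply connected complex simple group with compact real form $U$ and Killing form $\kappa$. Let
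$$\mathfrak g=\mathfrak n^+\oplus\mathfrak l\oplus\mathfrak n^-$$
be the decomposition into the eigenspaces $1,0,-1$ of $\operatorname{ad}Z$, where $0\ne Z\in i\mathfrak u$. Write $N^+,L,N^-$ for the corresponding connected subgroups, and put
$$K=L\cap U,\qquad P=LN^-,\qquad Q=LN^+.$$
Then $X=U/K=G/P$ is a compact Hermitian symmetric space. Let $(\rho,E)$ be an irreducible unitary representation of $K$, extended holomorphically to $L$ and trivially to $N^-$. Put $\mathcal E=G\times_PE$.

Let $T$ be the holomorphic tangent bundle. The operator $\bar D$ is $\bar\partial$ followed by the identification $(T^{0,1})^*\cong T$ given by the invariant Kähler metric. It takes sections of $\mathcal E$ to sections of $\mathcal E\otimes T$, so it can be iterated. A smooth section is *nearly holomorphic* if some $\bar D^m$ annihilates it. These sections form the space $\mathcal N$.

The map $z\mapsto e^zP$ makes $\mathfrak n^+$ a dense chart of $X$, over which $z\mapsto e^z$ trivializes $\mathcal E$. Let $\Psi$ be a $K$-invariant Kähler potential on this chart. Define $q:\mathfrak n^+\to\mathfrak n^-$ by
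$$\partial\Psi(z)(a)=-\kappa(a,q(z))\qquad(a\in\mathfrak n^+).$$
A polynomial $p(x,y)$ on $\mathfrak n^+\times\mathfrak n^-$ with values in $E$ gives a section over the chart,
$$f_p(z)=p(z,q(z)).$$
Let $\mathcal P^2$ be the space of polynomials $p$ with $f_p\in L^2(X,\mathcal E)$.

Theorem A of [S2] asserts that $p\mapsto f_p$ is an isomorphism from $\mathcal P^2$ onto $\mathcal N$, and that $\mathcal N\neq0$. All references to [S2] are to the arXiv text; I have not compared it with the journal version.

### The printed statement is false

Take $X=\mathbb P^1$ and the trivial line bundle, so that $q(z)=\bar z/(1+|z|^2)$. Then
$$p(x,y)=x^2(1-xy)\qquad\text{gives}\qquad f_p(z)=\frac{z^2}{1+|z|^2}.$$
This function is bounded, so $p\in\mathcal P^2$. But $f_p(re^{i\theta})\to e^{2i\theta}$ as $r\to\infty$. Hence $f_p$ has no continuous extension to $\mathbb P^1$.

The proof in [S2, Theorem 1.3] breaks where it asserts that the square integrable $f_p$ of bounded $y$-degree form a $\mathfrak g$-invariant space. In the example,
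$$f_{\partial p/\partial x}(z)=\frac{z(2-|z|^2)}{1+|z|^2},$$
which is not square integrable for the invariant measure $(1+|z|^2)^{-2}\,d\lambda(z)$.

### Results

Put
$$\mathcal P^2_\infty=\{p:\ \partial_x^\beta p\in\mathcal P^2\text{ for every multi-index }\beta\}.$$
By Taylor's formula, the $x$-derivatives of $p$ and the translates $p(x+a,y)$ span the same space. So $p\in\mathcal P^2_\infty$ if and only if all these translates lie in $\mathcal P^2$.

**Theorem 1.** *For $f\in L^2(X,\mathcal E)$ the following are equivalent:*

- (a) *$f$ is nearly holomorphic;*
- (b) *$f$ is $U$-finite;*
- (c) *$f=f_p$ for some $p\in\mathcal P^2_\infty$.*

*The polynomial $p$ is unique, even among holomorphic maps $\mathfrak n^+\times\mathfrak n^-\to E$. Thus $p\mapsto f_p$ is an isomorphism $\mathcal P^2_\infty\to\mathcal N$, inverse to the coefficient map $\iota_{\mathcal N}$ of [S2]. Moreover, $\mathcal N$ is dense in $L^2(X,\mathcal E)$, and in particular nonzero.*

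This retains every assertion of Theorem A except the false implication $p\in\mathcal P^2\Rightarrow f_p\in\mathcal N$. It also determines exactly the $p$ for which that implication holds.

For polynomials independent of $x$, the new condition is the same as the old one. Write $\mathcal P^2(\mathfrak n^-,E)$ for the space of such polynomials in $\mathcal P^2$. We then recover Theorem B of [S2], whose original proof relied on Theorem A.

**Corollary 2.** *For every irreducible $U$-module $V$,*
$$\operatorname{Hom}_U(V,L^2(X,\mathcal E))\cong\operatorname{Hom}_K\big(V^{\mathfrak n^+},\mathcal P^2(\mathfrak n^-,E)\big).$$
*These spaces have dimension at most $\dim E$. Every $K$-type in $\mathcal P^2(\mathfrak n^-,E)$ is of the form $V^{\mathfrak n^+}$.*

The correction is always necessary, and replacing $L^2$ by $C^k$ would not repair the printed statement.

**Proposition 3.** *For every $X$, $\mathcal E$ and integer $k\geq0$, there is $p\in\mathcal P^2$ such that $f_p$ extends to a $C^k$ section but not to a smooth one.*

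### Earlier work and what is new

Shimura introduced nearly holomorphic functions [Sh1] and treated the classical compact spaces [Sh2]. For the operator $\bar D$, see Engliš and Peetre [EP]. Schwarz [S1] proved (a)⇔(b) assuming $\mathcal N\ne0$, and Corollary 2 for bundles with a nonzero holomorphic section.

Later, Schwarz [S3] proved (a)⇔(b) on all flag manifolds, using an explicit formula for $\bar D^m$. That is the simplest earlier proof of $\mathcal N\neq0$ that I know. It does not give the $L^2$ criterion. Our step (a)⇒(b) is his argument.

The only earlier argument for the $L^2$ criterion that I know is the one in [S2]. It uses:

- Jordan identities for the action of $\mathfrak g$;
- an explicit norm formula, eigenvalue estimates for the Bergman operator, and a degree bound;
- an inequality for Jordan minors and a Selberg-type integral;
- the generation and density results of [S1].

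None of these is used here, and no result of [S1], [S2] or [S3] is assumed.

We regard $p$ as a holomorphic function on the big cell of $G$. Treating $q$ as an independent fibre variable is familiar from the algebraic theory of nearly holomorphic modular forms; see for example [Ur]. The new step is (c)⇒(a): the decomposition $G=QU$ spreads square integrability from $U$ to $G$, where it removes the singularities. To my knowledge, the counterexamples and the corrected criterion are also new.

Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. Passing to the group

We use four classical facts.

**(F1) Decompositions.** The multiplication maps $U\times P\to G$ and $Q\times U\to G$ are surjective submersions, by the Iwasawa decomposition. The map $(x,y,l)\mapsto e^xe^yl$ is an isomorphism of varieties from $\mathfrak n^+\times\mathfrak n^-\times L$ onto the Zariski open set $\Omega=QP\subset G$.

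**(F2) Peter–Weyl and complexification.** The $U$-finite vectors are dense in every unitary representation of $U$. The $U$-finite functions in $L^2(U)$ are the restrictions of the regular functions on $G$. A holomorphic function on a connected neighbourhood of $1\in G$ is determined by its values on $U$. The same holds for $K\subset L$.

**(F3) Finiteness.** The holomorphic sections of a holomorphic vector bundle on a compact complex manifold form a finite-dimensional space.

**(F4) Removable singularities.** Let $A$ be a nowhere dense analytic subset of a complex manifold $M$. A holomorphic function on $M\setminus A$ extends holomorphically to $M$ if $\operatorname{codim}A\geq2$, or if the function is locally square integrable on $M$.

The second case of (F4) follows from the first. Near a smooth point of $A$, choose coordinates with $A\subset\{w_1=0\}$ and expand in a Laurent series in $w_1$. The terms are orthogonal on annuli, and negative powers are not square integrable near $0$, so none occurs. The remaining points of $A$ have codimension at least two.

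### Sections as functions

We view sections of $\mathcal E$ as functions $f:U\to E$ with $f(uk)=\rho(k)^{-1}f(u)$. The $L^2$ norm is that of $L^2(U,E)$. If $u=e^ze^yl$, the value of the section at $z$ in the chart is $\rho(l)f(u)$. The set $U\cap\Omega$ is the preimage of the chart, so it is dense and of full measure in $U$.

For a holomorphic map $p:\mathfrak n^+\times\mathfrak n^-\to E$, define a holomorphic function on $\Omega$ by
$$F_p(e^xe^yl)=\rho(l)^{-1}p(x,y).$$

**Lemma 4.** *If $u=e^ze^yl$ lies in $U$, then $y=q(z)$. Consequently $f_p=F_p|_{U\cap\Omega}$.*

*Proof.* This is the usual moment map computation. Let $n=\dim\mathfrak n^-$. Give $\Lambda^n\mathfrak g$ a $U$-invariant inner product, linear in the first variable, and let $v$ be a unit vector in the line $\Lambda^n\mathfrak n^-$.

The stabilizer of this line is $P$. Pulling back the Fubini–Study metric by $gP\mapsto[gv]$ gives, up to scale, the invariant Kähler metric, with $K$-invariant potential
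$$\Psi(z)=2\log\|e^zv\|^2.$$
We may use this potential. Rescaling the metric only rescales $q$, which affects none of our results. Two $K$-invariant potentials of one metric differ by a pluriharmonic function invariant under $z\mapsto e^{it}z$, and such a function is constant by the mean value property.

For all $\xi\in\mathfrak g$ we have
$$2\langle\xi v,v\rangle=-\kappa(\xi,Z).$$
Indeed, both sides vanish on $\mathfrak n^\pm$, and both equal $2\operatorname{tr}(\operatorname{ad}\xi|_{\mathfrak n^-})$ on $\mathfrak l$.

Now $uv$ is a unit vector proportional to $e^zv$, and $\mathfrak n^+$ is abelian. So for $a\in\mathfrak n^+$,
$$\partial\Psi(z)(a)=2\,\frac{\langle ae^zv,e^zv\rangle}{\|e^zv\|^2}=2\langle auv,uv\rangle=-\kappa(a,\operatorname{Ad}(u)Z).$$
Finally, $\operatorname{Ad}(u)Z=\operatorname{Ad}(e^z)(Z+y)$, and $\operatorname{Ad}(e^z)$ fixes $a$. The last expression is therefore $-\kappa(a,Z+y)=-\kappa(a,y)$. ∎

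The group $Q$ preserves $\Omega$. It acts on polynomials by $F_{b\cdot p}(g)=F_p(b^{-1}g)$. Explicitly, for $a\in\mathfrak n^+$ and $l\in L$,
$$(e^a\cdot p)(x,y)=p(x-a,y),\qquad (l\cdot p)(x,y)=\rho(l)\,p\big(\operatorname{Ad}(l)^{-1}x,\operatorname{Ad}(l)^{-1}y\big).$$
This action is holomorphic and preserves degrees. By Lemma 4 and the invariance of Haar measure, $K$ preserves $\mathcal P^2$.

## 3. Proof of Theorem 1

**(a)⇒(b).** The space $\mathcal N_m=\ker\bar D^m$ is $U$-stable, because $U$ acts by holomorphic isometries. The operator $\bar D^m$ maps $\mathcal N_{m+1}$ into the holomorphic sections of $\mathcal E\otimes T^{\otimes m}$, with kernel $\mathcal N_m$. By (F3) and induction from $\mathcal N_0=0$, each $\mathcal N_m$ is finite-dimensional.

**(b)⇒(c).** By (F2), $f$ is the restriction of a regular map $F:G\to E$, and $F(gl)=\rho(l)^{-1}F(g)$ for all $g\in G$ and $l\in L$. Put
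$$p(x,y)=F(e^xe^y).$$
This is a polynomial with $F_p=F|_\Omega$, so $f=f_p$ by Lemma 4. Every left translate of $F$ is continuous, hence square integrable on $U$. Thus all $N^+$-translates of $p$ lie in $\mathcal P^2$, which means that $p\in\mathcal P^2_\infty$.

**(c)⇒(a).** Let $W$ be the finite-dimensional space of elements of $\mathcal P^2_\infty$ of degree at most $\deg p$. It is stable under $N^+$. It is stable under $K$, since $K$ preserves $\mathcal P^2$ and normalizes $N^+$. As $L$ is the complexification of $K$, it is stable under $L$, and hence under $Q$.

Choose a basis $p_1,\dots,p_s$ of $W$. Write $b^{-1}\cdot p=\sum_jc_j(b)p_j$, with $c_j$ continuous on $Q$. Lemma 4 gives
$$F_p(bu)=\sum_{j=1}^s c_j(b)\,f_{p_j}(u)\qquad(b\in Q,\ u\in U\cap\Omega).$$
Each $f_{p_j}$ lies in $L^2(U,E)$, so the right side is locally square integrable on $Q\times U$.

By (F1), multiplication $Q\times U\to G$ is surjective and is a projection in suitable local coordinates. Fubini's theorem shows that $F_p$ is locally square integrable on $G$. By (F4), it extends holomorphically to $G$. Its restriction to $U$ is a smooth section extending $f_p$.

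It remains to see that a power of $\bar D$ kills this section. In linear coordinates on the chart, put $q_i=\partial\Psi/\partial z_i$. The metric is $h_{i\bar k}=\partial q_i/\partial\bar z_k$, and the components of $\bar D$ are
$$\bar D_j=\sum_kh^{\bar kj}\,\frac{\partial}{\partial\bar z_k}.$$
They satisfy $\bar D_jz_i=0$ and $\bar D_jq_i=\delta_{ij}$. So for $m>\deg p$ we have $\bar D^mf_p=0$ on the chart, and then on $X$ by continuity.

**Uniqueness and density.** If $p$ is holomorphic and $f_p=0$, then $F_p$ vanishes on $U\cap\Omega$, so $p=0$ by (F2). The density of $\mathcal N$ follows from (b)⇒(a) and (F2). ∎

## 4. Proof of Corollary 2

The complexified action of $G$ on $U$-finite sections is left translation of their regular extensions. Hence the isomorphism $\mathcal P^2_\infty\cong\mathcal N$ is $Q$-equivariant. The $N^+$-invariant polynomials are those independent of $x$, and such a polynomial lies in $\mathcal P^2_\infty$ as soon as it lies in $\mathcal P^2$. Therefore
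$$\mathcal N^{\mathfrak n^+}\cong\mathcal P^2(\mathfrak n^-,E)\qquad\text{as $K$-modules.}$$

By Theorem 1, $\mathcal N=\bigoplus_V m_V\,V$, where $m_V$ is the multiplicity of $V$ in $L^2(X,\mathcal E)$. Taking invariants gives
$$\mathcal P^2(\mathfrak n^-,E)\cong\bigoplus_Vm_V\,V^{\mathfrak n^+}.$$
By highest weight theory, the $V^{\mathfrak n^+}$ are irreducible and pairwise inequivalent $K$-modules. This proves the assertion about $K$-types, and shows that restriction to $V^{\mathfrak n^+}$ gives the stated isomorphism.

For the bound, we have
$$m_V\leq\dim\operatorname{Hom}_K\big(V^{\mathfrak n^+}\otimes E^*,\,\mathbb C[\mathfrak n^-]\big).$$
As in [S2], we use the Hua–Kostant–Schmid theorem [Sc], which says that $\mathbb C[\mathfrak n^-]$ is a multiplicity-free $K$-module. So $m_V$ is at most the number of irreducible summands of $V^{\mathfrak n^+}\otimes E^*$. That number is at most $\dim E$, because a vector in this tensor product killed by the positive root vectors of $\mathfrak l$ is determined by its component along the highest weight line of the first factor. ∎

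## 5. Proof of Proposition 3

Take $v$ as in Lemma 4. Let $\chi$ be the character by which $P$ acts on $v$, and put $\delta(g)=\langle gv,v\rangle$. This regular function satisfies
$$\delta(lga)=\chi(l)\,\delta(g)\,\chi(a)\quad(l\in L,\ a\in P),\qquad \delta(e^x)=1\quad(x\in\mathfrak n^+).$$
So $\delta$ has no zero on $\Omega$. It does have a zero $u_0\in U$, since otherwise $gP\mapsto[gv]$ would embed the compact manifold $X$ holomorphically in an affine space.

The space $\mathcal N$ is nonzero and $U$-stable, so it contains a section that does not vanish at $u_0$. Let $F$ be its regular extension to $G$. With $m=k+2$, consider
$$g\longmapsto\frac{\delta(g^{-1})^m}{\delta(g)}\;\delta(u_0^{-1}g)^{m+1}\,F(g).$$
This map is regular on $\Omega$, and its scalar factor is right $L$-invariant. It therefore equals $F_p$ for a polynomial $p$.

On $U$ we have $\delta(u^{-1})=\overline{\delta(u)}$. Hence
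$$f_p=\frac{\bar\delta^{\,m}}{\delta}\cdot t,$$
where $t:U\to E$ is smooth and $t(u_0)\ne0$. The function $\bar w^m/w$, extended by $0$ at the origin, is $C^{m-2}$ on $\mathbb C$. Thus $f_p$ extends to a $C^k$ section, and in particular $p\in\mathcal P^2$.

Suppose this section were smooth. Then $\bar\delta^m/\delta$ would be smooth near $u_0$ in $U$. By (F1) and $\delta(ua)=\delta(u)\chi(a)$, it would also be smooth near $u_0$ in $G$. Choose a holomorphic disc through $u_0$ on which $\delta\not\equiv0$, and a coordinate on it with $\delta=w^j$, $j\geq1$. Then
$$\partial_{\bar w}^{\,jm}\big(\bar w^{jm}/w^j\big)=(jm)!\,w^{-j}$$
is unbounded near $0$, a contradiction. ∎

## 6. Complement: the explicit sections

In [S2, Theorem 2.2], non-triviality is obtained from an explicit family of polynomials. We did not need this family. For completeness we recover it without integral estimates, by the Bruhat cell argument used in algebraic proofs of the Borel–Weil theorem (compare [Ja, II.2.6]).

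Choose a Cartan subalgebra in $\mathfrak l$ and a corresponding Borel subgroup $B$ with $N^+\subset B\subset Q$. Let $\alpha$ be the unique simple root that is not a root of $\mathfrak l$, with $\mathfrak{sl}_2$-triple $(\xi,H,\eta)$. Let $\mu$ be the highest weight of $E$. We use two observations.

1. On an irreducible $L$-module of highest weight $\nu$, all eigenvalues of $H$ are at least $\nu(H)$. This is because the simple roots other than $\alpha$ are nonpositive on $H$.
2. On $\mathfrak n^-$, all eigenvalues of $H$ are nonpositive, because $[\eta,\mathfrak n^-]=0$.

Put $S=\operatorname{Ad}(L)\{y\in\mathfrak n^-:[H,y]=0\}$.

**Proposition 5.** *If a polynomial $p:\mathfrak n^-\to E$ vanishes to order at least $-\mu(H)$ at every point of $S$, then $f_p\in\mathcal N$.*

*Proof.* In the copy of $SL_2$ attached to $\alpha$, put
$$g_w=\begin{pmatrix}0&-1\\1&w\end{pmatrix}=g_0e^{w\xi}.$$
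For $w\ne0$ we have $g_w=e^{-\xi/w}e^{w\eta}w^{-H}$. Hence
$$F_p(g_we^y)=\rho(w^H)\,p\big(w\eta+\operatorname{Ad}(w^{-H})y\big).$$
By observation 2, the argument of $p$ is polynomial in $w$ and lies in $S$ at $w=0$. By observation 1 and the hypothesis, the right side has no pole at $w=0$. The hypothesis is $Q$-invariant, so $F_p(bg_wa)$ extends holomorphically to all $(b,w,a)\in B\times\mathbb C\times P$.

The reflection in $\alpha$ permutes the other positive roots, so
$$\operatorname{Ad}(g_0^{-1})\mathfrak b+\mathbb C\xi+\mathfrak p=\mathfrak g.$$
Thus $(b,w,a)\mapsto bg_wa$ is a submersion along $w=0$, and $F_p$ is bounded near each point of $Bg_0P$.

By the Bruhat decomposition, $G\setminus\Omega$ is the union of $Bg_0P$ and a closed subvariety of codimension at least two. The two cases of (F4) extend $F_p$ to $G$. So $f_p$ extends smoothly, and is nearly holomorphic as in Section 3. ∎

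Let $\gamma_1,\dots,\gamma_r$ be the maximal system of strongly orthogonal roots of $\mathfrak n^+$ used in [S2]. The polynomials considered there are
$$p_{\mathbf m}=\Delta_1^{m_1-m_2}\cdots\Delta_{r-1}^{m_{r-1}-m_r}\Delta_r^{m_r},\qquad m_1\geq\dots\geq m_r\geq0,$$
where $\Delta_i\in\mathbb C[\mathfrak n^-]$ is a highest weight vector of weight $\gamma_1+\dots+\gamma_i$ [Up].

By observation 2, each $\gamma_i(H)$ is nonnegative. They are not all zero: since $\alpha+\gamma_i$ is never a root, $\alpha$ would otherwise be strongly orthogonal to every $\gamma_i$, contradicting maximality.

By observation 1, $H$ therefore has only positive eigenvalues on the $L$-module generated by $\Delta_r$. Every element of this module then vanishes where $[H,y]=0$, so $\Delta_r$ vanishes on $S$. Proposition 5 now gives
$$p_{\mathbf m}\cdot E\subset\mathcal P^2_\infty\qquad\text{whenever } m_r+\mu(H)\geq0,$$
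which contains [S2, Theorem 2.2].
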